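\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Coi}{\mathcal{C}^{\mathrm{flat}}}
\newcommand{\om}{\omega}
\newcommand{\Si}{\Sigma}
\newcommand{\dS}{\partial\Sigma}
\newcommand{\wt}{\widetilde}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Symp}{Sp}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\hol}{hol}
\DeclareMathOperator{\wind}{wind}

\title[A short construction of the coisotropic Maslov map]{A Short Construction of the Coisotropic Maslov Map, and Leafwise Fixed Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

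\begin{abstract}
We give a short proof of Ziltener's existence and uniqueness theorem for the coisotropic Maslov map, using only the defining properties of the Salamon--Zehnder map. It rests on one observation: after an arbitrarily small dilation, a symplectic automorphism that preserves a coisotropic subspace is the direct sum of its reduction and a hyperbolic automorphism. From the construction we also derive Ziltener's lower bound on the number of leafwise fixed points of a monotone regular coisotropic submanifold, by reduction to the Lagrangian case.
\end{abstract}

\maketitle
\tableofcontents

\section{Motivation and main results}\label{sec:main}

A coisotropic submanifold $N$ of a symplectic manifold $(M,\om)$ is foliated by isotropic leaves. In \cite{Z2}, F.~Ziltener solved the following problem.

\medskip
\noindent{\bf Problem:} Extend the Lagrangian Maslov index to surfaces in $M$ each of whose boundary circles lies in a leaf of $N$.
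\medskip

His solution is to lift the linear holonomy along the boundary to $TM$ and to take the mean index of the lift. The difficulty is to show that all lifts give the same number. We give a short proof of this, and hence of the theorem that defines the Maslov map (Theorem \ref{thm:main}). We then deduce its principal application (Theorem \ref{thm:Fix}). Both statements are Ziltener's, with his hypotheses.

\subsection{The Maslov map}

\subsubsection*{The Salamon--Zehnder map}
For a symplectic vector space $(V,\om)$ let $\Aut\om$ be its linear symplectic group. By \cite[Theorem 3.1]{SZ} there is exactly one family of continuous maps $\rho:\Aut\om\to S^1\subseteq\C$, indexed by all $(V,\om)$, with these properties:
\begin{itemize}
\item (Naturality) $\rho(TAT^{-1})=\rho(A)$ for symplectic isomorphisms $T$.
\item (Direct sum) $\rho(A\oplus A')=\rho(A)\rho(A')$.
\item (Determinant) $\rho(A)=\det_\C A$ for $A\in\mathrm U(n)\subseteq\Symp(2n)$.
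\item (Normalization) $\rho(A)=\pm1$ if $A$ is \emph{hyperbolic}, i.e.\ has no eigenvalue on $S^1$.
\end{itemize}
For a path $f=e^{2\pi i\theta}:[0,1]\to S^1$, with $\theta$ continuous, put $\wind(f):=\theta(1)-\theta(0)$. The \emph{mean index} of a path $A$ in $\Aut\om$ is
\[m(A):=\wind(\rho^2\circ A).\]

\subsubsection*{Flat transports}
Let $E$ be a vector bundle over a topological manifold $X$. A \emph{(flat) transport} $\Psi$ on $E$ assigns to each path $\gamma$ in $X$ an isomorphism $\Psi(\gamma):E_{\gamma(0)}\to E_{\gamma(1)}$. The assignment is required to be continuous, to be invariant under homotopies with fixed end-points, and to turn concatenation into composition. It is \emph{regular} if it sends every loop to the identity. For a symplectic bundle $(E,\om)$, the transports by symplectic maps form the set $\T(E,\om)$.

Let $\Psi,\Phi_0\in\T(E,\om)$, with $\Phi_0$ regular. For a loop $z:[0,1]\to X$ we write $z^t(s):=z(st)$ and set
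\[m_z(\Psi,\Phi_0):=m\big(t\mapsto\Phi_0(z^t)^{-1}\Psi(z^t)\big).\]
If $X$ is a closed oriented curve, we pick a loop of degree one in each component and let $m_X(\Psi,\Phi_0)$ be the sum of these numbers. The choice of loops does not matter (Lemma \ref{le:loop}).

\subsubsection*{The Maslov map for bundles}
A coisotropic subspace $W\subseteq V$ has a symplectic quotient $W_\om:=W/W^\om$. If $A\in\Aut\om$ and $AW=W$, then $A$ induces a symplectic automorphism $A_W$ of $W_\om$, its \emph{reduction}. Likewise, a symplectic transport $\Psi$ that leaves a coisotropic subbundle $W\subseteq E$ invariant induces a symplectic transport $\Psi_W$ on $W_\om$.

Let $\Coi(E,\om)$ be the set of pairs $(W,\Phi)$ of a coisotropic subbundle $W\subseteq E$ and a symplectic transport $\Phi$ on $W_\om$. A \emph{lift} of $(W,\Phi)$ is a $\Psi\in\T(E,\om)$ that leaves $W$ invariant and satisfies $\Psi_W=\Phi$.

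\begin{thm}[Coisotropic Maslov map for bundles, \cite{Z2}]\label{thm:main}
Let $(E,\om)$ be a symplectic vector bundle over a compact connected oriented topological surface $\Si$ with $\dS\neq\emptyset$. Exactly one map
\[m_{\Si,E,\om}:\Coi\big((E,\om)|_{\dS}\big)\to\R\]
satisfies the following two conditions for all $\Psi\in\T((E,\om)|_{\dS})$.
\begin{enumerate}[(i)]
\item\label{main:bd} (Boundary) If $\Phi_0\in\T(E,\om)$ is regular, then
\[m_{\Si,E,\om}(E|_{\dS},\Psi)=m_{\dS}(\Psi,\Phi_0).\]
\item\label{main:inv} (Invariant subbundle) If $W\subseteq E|_{\dS}$ is a $\Psi$-invariant coisotropic subbundle, then
\[m_{\Si,E,\om}(E|_{\dS},\Psi)=m_{\Si,E,\om}(W,\Psi_W).\]
\end{enumerate}
\end{thm}

\subsubsection*{The Maslov map of a submanifold}
Let $N\subseteq M$ be coisotropic and $\gamma$ a path in a leaf. Sliding a transversal along the leaves near $\gamma$ and differentiating gives the \emph{linear holonomy}
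\[\hol(\gamma):(T_{\gamma(0)}N)_\om\to(T_{\gamma(1)}N)_\om.\]
Over each leaf this is a symplectic transport. If $\Si$ is as in Theorem \ref{thm:main} and a continuous map $u:\Si\to M$ sends each boundary circle into a leaf, its Maslov index is
\[m_{\Si,N}(u):=m_{\Si,u^*(TM,\om)}\big(u|_{\dS}^*(TN,\hol)\big).\]
(For closed $\Si$ one takes twice the Chern number of $u^*TM$, and for disconnected $\Si$ the sum over the components.)

\begin{cor}\label{cor:homotopy}
The number $m_{\Si,N}(u)$ is constant along every homotopy that keeps each boundary circle in a fixed leaf.
\end{cor}

\subsubsection*{Idea of the proof of Theorem \ref{thm:main}}
The theorem comes down to the identity $\rho(A)^2=\rho(A_W)^2$ for $AW=W$. We multiply $A$ by a symplectic dilation $D_s$ that acts on $W^\om$, $W_\om$ and $V/W$ by the factors $s$, $1$ and $s^{-1}$. For all but finitely many $s>0$ this moves the eigenvalues on $W^\om$ and $V/W$ off the unit circle and off the spectrum of $A_W$. Then $D_sA$ is the direct sum of $A_W$ and a hyperbolic map, and the identity is immediate from the properties of $\rho$. A single homotopy, from the diagonal of a cube to three of its edges, then removes the dependence on both the lift and the regular transport.

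\subsection{Leafwise fixed points}
For a diffeomorphism $\varphi$ of $M$, let $\Fix(\varphi,N)$ be the set of $x\in N$ such that $x$ and $\varphi(x)$ lie in the same leaf. The pair $(N,\varphi)$ is \emph{non-degenerate} if
\[\hol(\gamma)[v]\neq[d\varphi(x)v]\quad\text{in }(T_{\varphi(x)}N)_\om\]
whenever $\gamma$ is a smooth path in a leaf from $x$ to $\varphi(x)$ and $0\neq v\in T_xN$ satisfies $d\varphi(x)v\in T_{\varphi(x)}N$.

The submanifold $N$ is \emph{regular} if the relation of lying in the same leaf is a submanifold and a closed subset of $N\times N$. Consider the maps $u$ from the closed unit disk $\D$ to $M$ that send $S^1$ into a leaf. Then $N$ is \emph{monotone} if, for some $c>0$, all of them satisfy $m_{\D,N}(u)=c\int u^*\om$. (For continuous $u$ the integral means the pairing with the relative class of $\om$.) The \emph{minimal Maslov number} $m(N)$ is the least positive integer of the form $m_{\D,N}(u)$, or $\infty$ if there is none.

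Below, a closed manifold is a compact one without boundary, and \emph{bounded} means geometrically bounded (tame) as in \cite{ALP}.

\begin{thm}[Leafwise fixed points, \cite{Z2}]\label{thm:Fix}
Let $N$ be a closed, regular, monotone coisotropic submanifold of a bounded symplectic manifold $(M,\om)$. Every Hamiltonian diffeomorphism $\varphi$ for which $(N,\varphi)$ is non-degenerate satisfies
\[|\Fix(\varphi,N)|\geq\sum_{i=\dim N-m(N)+2}^{m(N)-2}b_i(N,\Z_2).\]
\end{thm}

The Lagrangian case is due to P.~Albers \cite{Al} and rests on Floer theory. We do not simplify that theory; as in \cite{Z2}, it is quoted (see the appendix). What becomes shorter is the reduction to the Lagrangian case.

\subsection{Related work}

\subsubsection*{Ziltener's proof}
The definition by lifts and the identity $\rho(A)=\pm\rho(A_W)$ come from \cite{Z2}. There the identity is proved by deforming $A$ to block diagonal form and evaluating $\rho$ through its eigenvalue formula, which requires a study of signatures on generalized eigenspaces. That deformation amounts to \emph{conjugating} by $D_s$, and so leaves the spectrum where it is. \emph{Multiplying} by $D_s$ moves the spectrum, and makes the formula and the signatures unnecessary. In \cite{Z2} lifts are constructed and compared by showing that $\Aut\om$ fibers over a framed coisotropic Grassmannian and lifting homotopies. This fibration is not used here.

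\subsubsection*{Work by V.~L.~Ginzburg and by M.~Bator\'eo}
Ginzburg \cite[Section 1.2]{Gi} defines the index of a capped loop by means of special lifts, which come from a splitting of $TM|_N$ and a trivialization of the tangent bundle of the leaf along the loop or its double. Our Lemma \ref{le:lift} adapts this construction. He compares splittings by the standard homotopy from a product of paths to a concatenation, which also underlies our cube. Condition (\ref{main:inv}), however, concerns arbitrary lifts. A second proof of independence of the lift was given by Bator\'eo \cite[Proposition 5.5]{Ba}. The argument below handles all lifts in one step. It needs no reduction to constant $W$ and no discussion of orientability.

\subsubsection*{The graph of the quotient map}
The strategy for Theorem \ref{thm:Fix} is Ziltener's \cite{Z1,Z2}. This includes passing to the graph of the quotient map (see also \cite{Pe}), lifting a contraction of a disk in the leaf space, and adding a trivial summand to a lift. We use only that every disk on the graph is homotopic to one coming from a leaf. The bijection of homotopy classes established in \cite{Z2} is not needed.

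\subsection{Organization}
Theorem \ref{thm:main} and Corollary \ref{cor:homotopy} are proved in Section \ref{sec:proof main}, and Theorem \ref{thm:Fix} in Section \ref{sec:proof Fix}. The appendix states the Floer theoretic input, which is used only for Theorem \ref{thm:Fix}.

\section{Proof of Theorem \ref{thm:main} (Maslov map for bundles)}\label{sec:proof main}

Let $(E,\om)$ be a symplectic bundle over a connected manifold $X$. Each symplectic trivialization $\tau:X\times\R^{2n}\to E$ gives a regular transport $\Phi_0(\gamma)=\tau_{\gamma(1)}\tau_{\gamma(0)}^{-1}$. Every regular $\Phi_0\in\T(E,\om)$ arises in this way: transport a symplectic frame from one point to all others. By (Naturality),
\begin{equation}\label{eq:triv}
m_z(\Psi,\Phi_0)=m(A_z),\qquad A_z(t):=\tau_{z(t)}^{-1}\Psi(z^t)\tau_{z(0)}\in\Symp(2n).
\end{equation}

\begin{lemma}\label{le:loop}
The number $m_z(\Psi,\Phi_0)$ depends on $z$ only through its free homotopy class.
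\end{lemma}
\begin{proof}[Proof of Lemma \ref{le:loop}]
During a homotopy of $z$ the path $A_z$ varies continuously and $A_z(0)=\id$. The end-point $A_z(1)$ changes by conjugation with the transport along the track of the base point. By (Naturality), the end-points of $\rho^2\circ A_z$ stay fixed.
\end{proof}

The next two lemmas use a standard splitting. Let $W\subseteq V$ be coisotropic, $I:=W^\om$, and $J$ an $\om$-compatible complex structure. The isotropic subspaces $I$ and $JI$ are orthogonal for the metric $\om(\cdot,J\cdot)$. Their sum is complex, hence symplectic. With $Q:=(I\oplus JI)^\om$ we get
\begin{equation}\label{eq:split}
V=(I\oplus JI)\oplus Q,\qquad W=I\oplus Q,
\end{equation}
and the projection $Q\to W_\om$ is a symplectic isomorphism. The same holds fiberwise for bundles.

\begin{lemma}\label{le:lift}
Let $X$ be a closed curve, or the product of one with $[0,1]$, and $(E,\om)$ a symplectic bundle over $X$. Then every $(W,\Phi)\in\Coi(E,\om)$ has a lift.
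\end{lemma}
\begin{proof}[Proof of Lemma \ref{le:lift}]
Choose a compatible $J$ and split $E$ as in (\ref{eq:split}). A Euclidean bundle over a circle is the mapping torus of an orthogonal matrix, so it carries a transport by isometries. Bundles over a cylinder are pulled back from the circle. Thus $I$ carries a transport by isometries. Its complex linear extension to $I\oplus JI$ is unitary, hence symplectic. The direct sum of this extension with the transport $\Phi$ on $Q\cong W_\om$ is a lift.
\end{proof}

\begin{lemma}\label{le:rho}
If $W\subseteq V$ is coisotropic and $A\in\Aut\om$ preserves $W$, then $\rho(A)^2=\rho(A_W)^2$.
\end{lemma}
\begin{proof}[Proof of Lemma \ref{le:rho}]
The map $A$ preserves the flag $I\subseteq W\subseteq V$. Call the complex eigenvalues of the maps that it induces on $I$ and $V/W$ its \emph{outer} eigenvalues. Let $p$ be the characteristic polynomial of $A_W$.

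Suppose first that no outer eigenvalue lies on $S^1$ or is a root of $p$. Then $p(A)$ is invertible on $I$, and it maps $W$ into $I$ by the Cayley--Hamilton theorem. So $U:=W\cap\ker p(A)$ is an $A$-invariant complement of $I$ in $W$. The projection $U\to W_\om$ is a symplectic isomorphism, and it identifies $A|_U$ with $A_W$. Hence $V=U\oplus U^\om$ and
\[A\cong A_W\oplus A|_{U^\om}.\]
Comparing characteristic polynomials, we see that the eigenvalues of $A|_{U^\om}$ are the outer ones. This summand is therefore hyperbolic. Now (Naturality), (Direct sum) and (Normalization) give $\rho(A)=\pm\rho(A_W)$.

In general, use (\ref{eq:split}) to define
\[D_s:=s\,\id_I\oplus s^{-1}\id_{JI}\oplus\id_Q\in\Aut\om,\qquad s>0.\]
The map $D_sA$ preserves $W$ and has reduction $A_W$. Its outer eigenvalues are those of $A$, which are non-zero, multiplied by $s$ or $s^{-1}$. For all but finitely many $s$ the first case applies and gives $\rho(D_sA)^2=\rho(A_W)^2$. By continuity this also holds for $s=1$.
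\end{proof}

\begin{prop}\label{prop:indep}
Let $\Si,E,\om$ be as in Theorem \ref{thm:main}. If $\Psi,\Psi'$ are lifts of the same pair $(W,\Phi)$ over $\dS$, and $\Phi_0,\Phi_0'\in\T(E,\om)$ are regular, then
\[m_{\dS}(\Psi',\Phi_0')=m_{\dS}(\Psi,\Phi_0).\]
\end{prop}
\begin{proof}[Proof of Proposition \ref{prop:indep}]
Let $\tau,\tau'$ be trivializations that give $\Phi_0,\Phi_0'$. Put $g:={\tau'}^{-1}\tau:\Si\to\Symp(2n)$, and identify $E$ with $\Si\times\R^{2n}$ by $\tau$. For a loop $z$ of degree one in a boundary circle $C$, set
\[G(t):=g(z(t)),\qquad A(t):=\Psi(z^t),\qquad K(t):=\Psi(z^t)^{-1}\Psi'(z^t).\]
Then $A(0)=K(0)=\id$. Since $\Psi$ and $\Psi'$ lift the same pair, each $K(t)$ preserves $W_{z(0)}$ and reduces to the identity. Consider
\[f:[0,1]^3\to S^1,\qquad f(r,s,t):=\rho\big(G(r)A(s)K(t)G(0)^{-1}\big)^2.\]
By (\ref{eq:triv}), the winding of $f$ along the diagonal is $m_z(\Psi',\Phi_0')$. The cube is simply connected, so this is the sum of the windings along the following three edges.
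\begin{itemize}
\item Along $(r,0,0)$ we get the loop $\rho\big(G(r)G(0)^{-1}\big)^2$. Joining $G(0)^{-1}$ to $\id$ in $\Symp(2n)$ shows that its winding is $\deg(\rho^2\circ g|_C)$.
\item Along $(1,s,0)$ we get $\rho(A(s))^2$, by (Naturality) and $G(1)=G(0)$. The winding is $m_z(\Psi,\Phi_0)$.
\item Along $(1,1,t)$ we likewise get $\rho\big(A(1)K(t)\big)^2$. The maps $A(1)K(t)$ preserve $W_{z(0)}$ and all have the reduction $\Phi(z)$. By Lemma \ref{le:rho}, $f$ is constant on this edge.
\end{itemize}
Summing over the boundary circles gives
\[m_{\dS}(\Psi',\Phi_0')=\deg(\rho^2\circ g|_{\dS})+m_{\dS}(\Psi,\Phi_0).\]
The degree vanishes, because $\rho^2\circ g$ is defined on all of $\Si$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The surface $\Si$ is homotopy equivalent to a graph and $\Symp(2n)$ is connected. So $(E,\om)$ is trivial and has a regular transport $\Phi_0$. Given $(W,\Phi)$, take a lift $\Psi$ (Lemma \ref{le:lift}). Conditions (\ref{main:bd}) and (\ref{main:inv}) force
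\begin{equation}\label{eq:def}
m_{\Si,E,\om}(W,\Phi)=m_{\dS}(\Psi,\Phi_0),
\end{equation}
which shows uniqueness. For existence take (\ref{eq:def}) as the definition. By Proposition \ref{prop:indep} it depends neither on $\Psi$ nor on $\Phi_0$. Every $\Psi$ is a lift of $(E|_{\dS},\Psi)$, which gives (\ref{main:bd}). If $\Psi$ leaves $W$ invariant, then it is also a lift of $(W,\Psi_W)$, which gives (\ref{main:inv}).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:homotopy}]
Chern numbers are homotopy invariant, so we may take $\Si$ connected with $\dS\neq\emptyset$. Let $u:[0,1]\times\Si\to M$ be the homotopy. Trivialize $u^*TM$, and lift $u^*(TN,\hol)$ over $[0,1]\times\dS$ by Lemma \ref{le:lift}. The restrictions of these data compute each $m_{\Si,N}(u(s,\cdot))$ by (\ref{eq:def}). By Lemma \ref{le:loop} the result does not depend on $s$.
\end{proof}

\section{Proof of Theorem \ref{thm:Fix} (Leafwise fixed points)}\label{sec:proof Fix}

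Let $(E,\om)$ be a symplectic bundle over $\D$ and $F\subseteq E|_{S^1}$ a Lagrangian subbundle. We recall the usual Maslov index. Trivialize $E$ symplectically and take a path $A$ in $\mathrm U(n)$ with $A(t)F_1=F_{e^{2\pi it}}$. Then $\mu(E,F):=\wind\big((\det_\C A)^2\big)$. For a disk $u$ with boundary on a Lagrangian submanifold $L$, we write $\mu_L(u)$ for the index of the pulled back tangent bundles.

\begin{lemma}\label{le:Lag}
If $\Psi\in\T((E,\om)|_{S^1})$ leaves $F$ invariant and $\Phi_0\in\T(E,\om)$ is regular, then $m_{S^1}(\Psi,\Phi_0)=\mu(E,F)$.
\end{lemma}
\begin{proof}[Proof of Lemma \ref{le:Lag}]
Trivialize $E$ by $\Phi_0$. Since $F_\om=0$, all symplectic transports that leave $F$ invariant lift the same pair. By Proposition \ref{prop:indep} we may take for $\Psi$ the lift constructed in Lemma \ref{le:lift} from the standard $J$. Here $Q=0$, so this lift is unitary. The claim follows from (Determinant).
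\end{proof}

Now let $N\subseteq M$ be closed, connected and regular. We use the standard description of its symplectic quotient (see e.g.\ \cite[Section 2]{Z1}). The leaf space $B$ is a closed manifold, the projection $\pi:N\to B$ is a smooth fiber bundle, and $B$ has a symplectic form $\sigma$ with $\pi^*\sigma=\om|_N$. Thus $d\pi$ identifies $(T_xN)_\om$ with $T_{\pi(x)}B$. Sliding along leaves does not change $\pi$, so
\begin{equation}\label{eq:hol}
d\pi\circ\hol(\gamma)=d\pi
\end{equation}
for every path $\gamma$ in a leaf. Put
\[\wt M:=M\times B,\qquad\wt\om:=\om\oplus(-\sigma),\qquad L:=\{(x,\pi(x))\mid x\in N\}.\]
The form $\wt\om$ vanishes on $L$, and $\dim\wt M=2\dim N$. So $L$ is a Lagrangian submanifold diffeomorphic to $N$.

\begin{prop}\label{prop:disks}
The pairs $\big(\mu_L(\wt u),\int\wt u^*\wt\om\big)$, for disks $\wt u$ in $\wt M$ with boundary on $L$, form the same subset of $\R^2$ as the pairs $\big(m_{\D,N}(u),\int u^*\om\big)$, for disks $u$ in $M$ with boundary in a leaf.
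\end{prop}
\begin{proof}[Proof of Proposition \ref{prop:disks}]
Let $u:\D\to M$ send $S^1$ into the leaf $\pi^{-1}(b)$. Then $\wt u:=(u,b)$ has boundary on $L$ and the same area as $u$. Choose a regular transport $\Phi_0$ on $u^*TM$ and a lift $\Psi$ of $u|_{S^1}^*(TN,\hol)$. We have $\wt u^*T\wt M=u^*TM\oplus T_bB$, and $TL$ is the graph of $d\pi$. By (\ref{eq:hol}), the transport $\Psi\oplus\id$ leaves $\wt u|_{S^1}^*TL$ invariant. Lemma \ref{le:Lag} and (Direct sum) give
\[\mu_L(\wt u)=m_{S^1}(\Psi\oplus\id,\Phi_0\oplus\id)=m_{S^1}(\Psi,\Phi_0)=m_{\D,N}(u).\]

Index and area are invariant under homotopies of disks with boundary on $L$. So it remains to deform an arbitrary such disk $(u,v)$ into one whose second component is constant. Put $v_s(z):=v((1-s)z)$ for $s\in[0,1]$. On $S^1$ we have $\pi\circ u=v_0$. Since $\pi$ is a fiber bundle, $v_s|_{S^1}$ lifts to a homotopy of $u|_{S^1}$ in $N$. By the homotopy extension property of $(\D,S^1)$, this extends to a homotopy $u_s:\D\to M$ of $u$. All the disks $(u_s,v_s)$ have boundary on $L$, and $v_1$ is constant. In particular, $u_1(S^1)$ lies in the leaf $\pi^{-1}(v(0))$.
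\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Fix}]
Each component $N'$ of $N$ satisfies the hypotheses and has $m(N')\geq m(N)$. Betti numbers and numbers of leafwise fixed points add over components. So we may assume that $N$, and then also $M$, is connected.

The manifold $(\wt M,\wt\om)$ is bounded, since $B$ is closed. By Proposition \ref{prop:disks}, $L$ is monotone with minimal Maslov number $m(N)$. The map $\wt\varphi:=\varphi\times\id_B$ is Hamiltonian. It sends $(x,\pi(x))$ into $L$ exactly when $\varphi(x)\in N$ and $\pi(\varphi(x))=\pi(x)$. Hence
\[|L\cap\wt\varphi(L)|=|\Fix(\varphi,N)|.\]
At such a point, $d\wt\varphi$ sends $(v,d\pi\,v)\in TL$ into $TL$ exactly when $d\varphi\,v\in TN$ and $d\pi\,d\varphi\,v=d\pi\,v$. By (\ref{eq:hol}), the last equation says that $[d\varphi\,v]=\hol(\gamma)[v]$, where $\gamma$ is any smooth path in the leaf from $x$ to $\varphi(x)$. Non-degeneracy forces $v=0$. So $\wt\varphi(L)$ is transverse to $L$, and Theorem \ref{thm:Lag} below gives the inequality.
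\end{proof}

\appendix

\section{The Lagrangian intersection bound}

\begin{thm}[Albers]\label{thm:Lag}
Let $L$ be a closed connected monotone Lagrangian submanifold of a connected bounded symplectic manifold $(M,\om)$. Let $n$ be its dimension and $\nu\leq\infty$ its minimal Maslov number. If $\varphi$ is Hamiltonian and $\varphi(L)$ is transverse to $L$, then
\[|L\cap\varphi(L)|\geq\sum_{i=n-\nu+2}^{\nu-2}b_i(L,\Z_2).\]
\end{thm}

For closed $M$ this is \cite[Corollary 2.3]{Al}. Since we need bounded $M$, we recall how it follows from two results published in that generality. Let $M,L,\varphi$ be as in the theorem, with $\varphi$ generated by a compactly supported Hamiltonian.
\begin{enumerate}[(a)]
\item\label{in:Ch} If $\om$ vanishes on $\pi_2(M,L)$, then $|L\cap\varphi(L)|\geq\sum_ib_i(L,\Z_2)$. This is Floer's theorem \cite{Fl}. For bounded $M$ it is contained in the Main Theorem of \cite{Ch}.
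\item\label{in:BC} Let $2\leq\nu<\infty$, $H_*:=H_*(L;\Z_2)$ and $\Lambda:=\Z_2[t,t^{-1}]$. The Floer homology $HF(L;\Lambda)$ is the homology of a free $\Lambda$-complex of rank at most $|L\cap\varphi(L)|$. It is also the homology of $H_*\otimes\Lambda$ with a differential of the form
\[\sum_{r\geq1}\delta_rt^r,\qquad\delta_r:H_j\to H_{j-1+r\nu}.\]
This is the minimal pearl complex of Biran and Cornea \cite[Theorem A and Section 4.1]{BC}, a chain level form of Oh's spectral sequence \cite{Oh}.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:Lag}]
Cutting off the Hamiltonian away from the compact set swept out by $L$, we may assume that it has compact support. If $\nu=1$ the sum is empty. If $\nu=\infty$ then (\ref{in:Ch}) applies, by monotonicity. Otherwise, let $n-\nu+2\leq i\leq\nu-2$. For $r\geq1$ we have $i-1+r\nu>n$ and $i+1-r\nu<0$, so every map $\delta_r$ out of or into $H_i$ vanishes. The sum of these modules $H_i\otimes\Lambda$ is therefore a direct summand of $HF(L;\Lambda)$. By (\ref{in:BC}) its rank is at most $|L\cap\varphi(L)|$.
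\end{proof}

\end{document}
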